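\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Density of complete mean curvature one surfaces]{Density of complete spacelike mean curvature one surfaces in de Sitter space}
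\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the period problem for spacelike CMC $1$ surfaces with singularities in de Sitter $3$-space is densely solvable. In every genus and with $n\ge3$ embedded ends, trinoids aside, non-degenerate algebraic data satisfying a necessary sign condition define a complete surface after an arbitrarily small perturbation and a rescaling of the Hopf differential. Hence the conformal types of these surfaces are dense in moduli space. Moreover, every compact Riemann surface of genus $\gamma\ge2$ carries such a surface with $3\gamma$ embedded ends. We also describe the singular sets, and show that the number of swallowtails is unbounded for fixed topology and fixed degree of the hyperbolic Gauss map.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Let $S^3_1$ be the de Sitter $3$-space of curvature $1$. Complete spacelike immersions of constant mean curvature one (CMC $1$) in $S^3_1$ are totally umbilic. The global theory therefore deals with surfaces having singular points, the \emph{CMC $1$ faces} of Fujimori \cite{Fu}. Their local theory is well developed. The generic singularities were found in \cite{FSUY}. Honda--Sato \cite{HS} classified the non-degenerate singular points and determined how conjugation permutes them.

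Much less is known about which faces exist globally. By Fujimori--Rossman--Umehara--Yamada--Yang \cite{FRUYY}, a complete CMC $1$ face is defined on $X\setminus P$, where $X$ is a compact Riemann surface of genus $\gamma$ and $P=\{p_1,\dots,p_n\}$. Its hyperbolic Gauss map $G$ satisfies the Osserman-type inequality
\begin{equation}\label{eq:oss}
\deg G\ge\gamma-1+n.
\end{equation}
Equality holds exactly when all ends are regular and properly embedded. We then say that the face has \emph{embedded ends}. In this case $G$ and the Hopf differential $Q$ form an algebraic object $(X,P,G,Q)$, which we call a \emph{datum of type $(\gamma,n)$} (Definition \ref{def:datum}).

Conversely, a datum defines a face only on the universal cover. The face can be made single-valued if and only if the monodromy of
\begin{equation}\label{eq:ode0}
y''+\bigl(\tfrac12S(G)+Q\bigr)y=0
\end{equation}
is conjugate into $\SL(2,\R)$, where $S$ is the Schwarzian derivative. This is the \emph{period problem}. It has been solved for trinoids \cite{LY}, by transferring reducible surfaces from hyperbolic space \cite{Fu}, and by deforming symmetric maximal surfaces \cite{FRUYY2}. There are also numerical solutions of genus one \cite{Fu2}. Approximation theory gives weakly complete faces of arbitrary conformal type \cite{ACH}, but it does not give equality in \eqref{eq:oss}.

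A parameter count suggests that solutions are scarce. Up to congruence, the data depend on $3\gamma+3n-6$ complex parameters, and the period problem consists of $6\gamma-6+3n$ real equations. This leaves $3n-6$ real parameters, whereas the moduli space $\M_{\gamma,n}$ of the pairs $(X,P)$ has real dimension $6\gamma-6+2n$. We address the following questions:
\emph{Which data and which conformal types belong to complete CMC $1$ faces with embedded ends? What do the singularities of these faces look like?}

\subsection{Results}
Throughout, $n\ge3$ and $(\gamma,n)\ne(0,3)$. Write
\[
Q=\bigl(a_jz^{-2}+O(z^{-1})\bigr)dz^2\qquad\text{at }p_j.
\]
For a complete face each $a_j$ is real and at most $1/4$ (Section \ref{sec:prelim}). So a limit of data of complete faces, with $Q$ divided by constants tending to $+\infty$, must satisfy $a_j\le0$. Our main result is that, in general, there is no other obstruction.

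A datum is called \emph{non-degenerate} if its spin structure has no holomorphic section and $a_1,\dots,a_n$ have independent differentials on the space of data. These are Zariski open conditions, and they hold for a general datum with even spin structure.

\begin{introtheorem}\label{thm:A}
Let $(X,P,G,Q)$ be a non-degenerate datum of type $(\gamma,n)$ with $a_1,\dots,a_n<0$. Then there are data $(X_k,P_k,G_k,Q_k)$ converging to it, and numbers $t_k\to\infty$, such that $(X_k,P_k,G_k,t_k^2Q_k)$ is the datum of a complete CMC $1$ face $f_k:X_k\setminus P_k\to S^3_1$ with embedded ends.
\end{introtheorem}

No symmetry is assumed. This method cannot apply to minimal or maximal surfaces, whose periods are linear in $Q$, so that rescaling changes nothing.

\begin{introtheorem}\label{thm:B}
\begin{enumerate}
\item The conformal types of complete CMC $1$ faces of genus $\gamma$ with $n$ embedded ends are dense in $\M_{\gamma,n}$.
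\item Let $X$ be any compact Riemann surface of genus $\gamma\ge2$, and let $n\ge3\gamma$. Then, for a dense set of $P\in X^n$, there is a complete CMC $1$ face $X\setminus P\to S^3_1$ with embedded ends.
\end{enumerate}
\end{introtheorem}

To describe the singularities, let $\zeta$ be a local coordinate with $d\zeta^2=Q$. The curves $\Im\zeta=\mathrm{const}$ and $\Re\zeta=\mathrm{const}$ are the \emph{horizontal} and \emph{vertical trajectories}. If $a_j<0$, the closed horizontal trajectories around $p_j$ sweep out a punctured disc. Let $X^*$ be the complement of the closures of these discs and of the zeros of $Q$. The Schwarzian derivative $r:=\frac12\{G,\zeta\}$ is a meromorphic function on $X$.

\begin{introtheorem}\label{thm:C}
For a dense set of the data in Theorem \ref{thm:A}, the faces $f_k$ can be chosen so that the following hold for every compact set $K\subset X^*$ and all large $k$.
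\begin{enumerate}
\item The face $f_k$ is a wave front on $K$. Its singular curves there converge in direction to the vertical trajectories. They meet a horizontal segment in $K$ of $|Q|$-length $\ell$ in $(2\ell/\pi+o(1))\,t_k$ points.
\item Outside any given neighborhood of $\{\Im r=0\}$, all singular points in $K$ are cuspidal edges.
\item The face $f_k$ has at least $c\,t_k$ swallowtails, where $c>0$ is independent of $k$. Its conjugate has cuspidal cross caps at these points.
\end{enumerate}
\end{introtheorem}

We make no claim for $n\le2$, and we do not claim that the faces are embedded away from their ends.

The proof replaces $Q$ by $t^2Q$ in \eqref{eq:ode0}. For large $t$, the period problem becomes the condition that the real parts of the periods of $t\sqrt Q$ are close to a lattice. This uses shear coordinates \cite{Bo,FG} and their WKB asymptotics, an idea we take from Gaiotto--Moore--Neitzke \cite{GMN}. Quantization conditions of this kind for real monodromy appear in \cite{Te}.

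On a fixed Riemann surface, real projective structures have been studied in \cite{Fa,Go,Tg}, and discreteness results were obtained recently in \cite{DW,Ta}. There the accessory parameters are free. Here they are not: $Q$ must vanish exactly at the branch points of a single-valued map $G$, which confines $(X,P,Q)$ to a subvariety of codimension $3\gamma$. The second ingredient of the proof is that the real periods are still independent on this subvariety. A similar use of a generically submersive period map is made in the work of Pirola \cite{Pi} and Arezzo--Pirola \cite{AP} on periodic minimal surfaces. We obtain the independence from a monodromy argument.

Section \ref{sec:prelim} recalls the facts that we need. In Section \ref{sec:periods} we prove the independence of the real periods. In Section \ref{sec:wkb} we solve the period problem and prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:sing} contains the proof of Theorem \ref{thm:C}. The appendix proves Lemma \ref{lem:mono}, the monodromy statement used in Section \ref{sec:periods}.

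\section{CMC $1$ faces and their period problem}\label{sec:prelim}

\subsection{Representation formula and singular points}
We set $i=\sqrt{-1}$ and regard $S^3_1$ as the set of Hermitian $2\times2$ matrices of determinant $-1$. A CMC $1$ face is locally of the form
\[
f=F\begin{pmatrix}1&0\\0&-1\end{pmatrix}F^*,\qquad
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,
\]
where $F$ is a holomorphic immersion into $\SL(2,\C)$. The pair $(g,\omega)$ is the \emph{Weierstrass data}, and $(g,-i\omega)$ defines the \emph{conjugate}. We have $G=dF_{11}/dF_{21}$ and $Q=\omega\,dg$. The induced metric is $ds^2=(1-|g|^2)^2|\omega|^2$, and the singular set is $\{|g|=1\}$. A face is \emph{complete} if $ds^2$ agrees with a complete Riemannian metric outside a compact set.

\begin{fact}[\cite{Fu,FRUYY}]\label{fact:rep}
Let $G$ be a non-constant meromorphic function and $Q$ a holomorphic quadratic differential on a Riemann surface $M$. Suppose that $(1+|G|^2)^2|Q/dG|^2$ is a Riemannian metric. Then
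\[
S(g)-S(G)=2Q
\]
has a meromorphic solution $g$ on the universal cover, unique up to M\"obius transformations. For each solution, $(g,Q/dg)$ is the Weierstrass data of a CMC $1$ face with hyperbolic Gauss map $G$ and Hopf differential $Q$. This face is single-valued on $M$ if and only if the monodromy of $g$ lies in $\PSU(1,1)$.
\end{fact}

\begin{fact}[{\cite{FSUY}, see also \cite[Sections 2 and 3]{HS}}]\label{fact:sing}
Let $p$ be a singular point, and set $\varphi:=(dg/g)^2/Q$. If $\Re\varphi(p)\ne0$, then $p$ is non-degenerate and $f$ is a wave front near $p$. In this case $p$ is a cuspidal edge if and only if $\Im\varphi(p)\ne0$. It is a swallowtail if and only if the restriction of $\Im\varphi$ to the singular curve has a simple zero at $p$. A swallowtail of $f$ is a cuspidal cross cap of the conjugate.
\end{fact}

\subsection{Faces with embedded ends}
Let $K_X$ be the canonical bundle. A \emph{spin structure} is a line bundle $L$ with $L^2=K_X$.

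\begin{definition}\label{def:datum}
A \emph{datum of type $(\gamma,n)$} is a quadruple $(X,P,G,Q)$ of the form
\begin{equation}\label{eq:spin}
G=s_1/s_2,\qquad Q=s_2\,ds_1-s_1\,ds_2,
\end{equation}
where $L$ is a spin structure on $X$ and $s_1,s_2$ are linearly independent holomorphic sections of $L(P)$ without common zeros.
\end{definition}

For a datum, the metric in Fact \ref{fact:rep} is $(|s_1|^2+|s_2|^2)^2$, and $\deg G=\gamma-1+n$. By \cite{FRUYY}, every complete face with $n\ge3$ embedded ends has such a datum.

The differential $Q$ is a section of $K_X^2(2P)$. It therefore has
\[
N:=4\gamma-4+2n
\]
zeros, and we denote their divisor by $Z$. If $a_j\ne0$, then $G$ is unbranched at $p_j$, and the exponent difference of \eqref{eq:ode0} at $p_j$ is $\sqrt{1-4a_j}$. A complete end has elliptic or parabolic monodromy \cite[Theorem I]{FRUYY}, so this number is real. This is the necessary condition stated in the introduction.

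Suppose that $Z$ is reduced and disjoint from $P$. For $t>0$, consider the equation
\begin{equation}\label{eq:ode}
y''+\bigl(\tfrac12S(G)+t^2Q\bigr)y=0
\end{equation}
for local sections $y$ of $L^{-1}$ on $X\setminus(P\cup Z)$. Its monodromy preserves the Wronskian $[y_1,y_2]$, so it lies in $\SL(2,\C)$. Ratios of solutions are the functions $g$ of Fact \ref{fact:rep} for the pair $(G,t^2Q)$. They are meromorphic at $Z$, so the monodromy around a point of $Z$ is $\pm\mathrm{id}$. If $a_j<0$, the monodromy around $p_j$ has the real trace $\pm2\cos\pi\theta_j$, where
\[
\theta_j:=\sqrt{1-4t^2a_j}.
\]
A \emph{real form} of \eqref{eq:ode} is a local subsystem of real $2$-planes that spans all solutions over $\C$.

\begin{lemma}\label{lem:complete}
Suppose that $a_j<0$ and $\theta_j\notin\Z$ for all $j$, and that \eqref{eq:ode} has a real form with local basis $y_1,y_2$. Then $g=(y_1-iy_2)/(y_1+iy_2)$ defines a complete CMC $1$ face on $X\setminus P$ with embedded ends and with datum $(X,P,G,t^2Q)$.
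\end{lemma}

\begin{proof}
In the basis $y_1,y_2$ the monodromy lies in $\SL(2,\R)$. Hence that of $g$ lies in $\PSU(1,1)$, and the face is single-valued.

The monodromy at $p_j$ is elliptic and non-trivial. After a transformation in $\PSU(1,1)$, either $g$ or $1/g$ equals $z^{\theta_j}h(z)$, with $h$ holomorphic and $h(0)\ne0$. So $ds^2$ is comparable to $|z|^{-2-2\theta_j}|dz|^2$ near $p_j$, and the face is complete. Equality holds in \eqref{eq:oss}, so the ends are embedded by \cite[Theorem II]{FRUYY}.
\end{proof}

\section{Independence of the real periods}\label{sec:periods}

\subsection{The space of data}
Set $m:=3\gamma-3+n$. Let $B$ be a smooth irreducible variety carrying an algebraic family of triples $(X,P,L)$ with $H^0(X,L)=0$. We use families of two kinds.
\begin{itemize}
\item[(I)] The map $B\to\M_{\gamma,n}$ is \'etale. Every triple with $H^0(X,L)=0$ belongs to such a family.
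\item[(II)] We have $\gamma\ge2$ and $n\ge3\gamma$, the pair $(X,L)$ is fixed, and $B\subset X^n$ is the space of distinct points.
\end{itemize}
Every $X$ has a spin structure without sections, because its theta constants do not all vanish. In both cases $\dim B+n-3\ge m$.

The spaces $E_b:=H^0(X,L(P))$, $b\in B$, form a vector bundle of rank $n$. Let $\W$ be the set of non-zero decomposable elements $s=s_1\wedge s_2$ of $\bigwedge^2E$. It is smooth and irreducible, of dimension $\dim B+2n-3$. By \eqref{eq:spin}, a point $s$ determines $Q=Q_s$, and it determines $G$ up to a M\"obius transformation, that is, up to an isometry of $S^3_1$. If the zeros of $Q$ are simple, then $s_1$ and $s_2$ have no common zero. Let
\[
a=(a_1,\dots,a_n):\W\to\C^n.
\]
A datum is \emph{non-degenerate} if it is a point of $\W$, for a family of kind (I), at which $a$ is a submersion.

\begin{lemma}\label{lem:dom}
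The map $(b,a):\W\to B\times\C^n$ is dominant. The map $s\mapsto(X,P,Q_s)$ has finite fibers.
\end{lemma}

\begin{proof}
Choose a local coordinate at each $p_j$. Let $\sigma_j\in H^0(L(p_j))$ be the section with principal part $z^{-1}\sqrt{dz}$ at $p_j$. These sections form a basis of $E_b$, and $\sigma_k(p_j)\ne0$ for $j\ne k$ if $b$ is general. The residue theorem for $\sigma_j\sigma_k$ gives $\sigma_j(p_k)=-\sigma_k(p_j)$. Hence
\[
a(\sigma_j\wedge\sigma_k)=-\sigma_k(p_j)\,(e_j+e_k),
\]
where $e_1,\dots,e_n$ is the standard basis of $\C^n$.

The map $a$ is linear on $\bigwedge^2E_b$. The tangent space of the fiber $\W_b$ at $\sigma_1\wedge\sigma_2$ contains all $\sigma_1\wedge\sigma_k$ and $\sigma_2\wedge\sigma_k$. Their images span $\C^n$, since $n\ge3$. This proves the first assertion.

The linear map $s\mapsto Q_s$ on $\bigwedge^2E_b$ kills no non-zero decomposable element. It is therefore finite on the cone of decomposable elements, which gives the second assertion.
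\end{proof}

Suppose that the zeros of $Q_s$ are simple and are not in $P$. Let $\Sigma_s\to X$ be the double cover on which $\sqrt{Q_s}$ is single-valued. It is branched over $Z$. Let $H_s$ be the $(-1)$-eigenspace of the covering involution in $H^1(\Sigma_s,\C)$. We call its elements \emph{odd}. It is a symplectic space of dimension $2m$, and the $H_s$ form a local system.

\begin{lemma}\label{lem:mono}
The points $s$ for which $Q_s$ has $N$ simple zeros outside $P$ form a non-empty Zariski open subset of $\W$. The monodromy group of $H$ over this set is Zariski dense in $\Sp(H_s)$.
\end{lemma}

This lemma is proved in the appendix.

\subsection{The period map along a fiber of $a$}
The form $\sqrt{Q_s}$ has simple poles over $P$, with residues $\pm\sqrt{a_j}$. Its periods over odd cycles are local coordinates on the space of triples $(X,P,Q)$ with simple zeros and double poles \cite[Section 4]{BS}. Along a fiber of $a$ the residues are constant, so the derivative of the class of $\sqrt{Q_s}$ is a linear map
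\[
\ker da_s\longrightarrow H_s.
\]
Let $V_s$ be its image. The real part of this map is onto the real points of $H_s$ if and only if
\begin{equation}\label{eq:trans}
V_s+\overline{V_s}=H_s.
\end{equation}

\begin{proposition}\label{prop:trans}
There is a non-empty Zariski open set $\W^\circ\subset\W$, on which $a$ is a submersion, such that \eqref{eq:trans} holds on an open dense subset of every fiber of $a|_{\W^\circ}$.
\end{proposition}

\begin{proof}
Choose $\W^\circ$ inside the set of Lemma \ref{lem:mono}, such that $(b,a)$ is a submersion and $s\mapsto(X,P,Q_s)$ is an immersion on it. This is possible by Lemma \ref{lem:dom}. Then
\[
\dim V_s=\dim B+n-3\ge m.
\]
If $\gamma=0$, this dimension is $2m$ and there is nothing to prove. So let $\gamma\ge1$.

After removing the preimage of a proper algebraic subset of $\C^n$, we may assume that $a|_{\W^\circ}$ is a topological fiber bundle over its image \cite[Corollaire 5.1]{Ve}. Let $\mathcal F$ be a connected component of a fiber. The image of $\pi_1(\mathcal F)$ in $\pi_1(\W^\circ)$ is a normal subgroup. Passing to a Zariski open subset does not change the monodromy group. So, by Lemma \ref{lem:mono}, the monodromy of $H$ over $\mathcal F$ is either Zariski dense or contained in $\{\pm\mathrm{id}\}$.

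\emph{The second case is impossible.} In that case the period matrix of the odd holomorphic forms on $\Sigma_s$ is a single-valued holomorphic map from $\mathcal F$ to the Siegel space. This space is a bounded domain and $\mathcal F$ is quasi-projective, so the map is constant. Hence the Kodaira--Spencer class of $\Sigma_s$, in any direction tangent to $\mathcal F$, annihilates all products of two odd holomorphic forms.

These forms are $q/\sqrt Q$ with $q\in H^0(K_X^2(P))$. Since $\deg K_X^2(P)\ge2\gamma+1$, the products $q_1q_2$ span $H^0(K_X^4(2P))$ \cite{Mu}. So the differentials $q_1q_2/Q$ span $H^0(K_X^2(Z))$, which is the cotangent space of the moduli space at $(X,Z)$. Thus $(X,Z)$ is constant along $\mathcal F$.

In case (I) this is false, because $\mathcal F\to B$ is a submersion. In case (II) the divisor $Z$ itself is constant, since $X$ has finitely many automorphisms. Then $Q$ is determined by $P$ and $a$, and Lemma \ref{lem:dom} gives $2n-3=\dim\mathcal F\le n$. This is also false.

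\emph{Conclusion.} Suppose that \eqref{eq:trans} fails on a ball in $\mathcal F$, over which we trivialize $H$. The condition $V_s+\overline{V_{s'}}\ne H$ is the vanishing of determinants that are holomorphic in $s$ and antiholomorphic in $s'$. They vanish for $s=s'$, so they vanish identically. Fix $s'$ and continue $s$ along loops in $\mathcal F$. We obtain
\[
AV_{s'}+\overline{V_{s'}}\ne H
\]
for every $A$ in the monodromy group, and hence for every $A\in\Sp(H)$.

The annihilators of $V_{s'}$ and $\overline{V_{s'}}$ have dimension at most $m$. The group $\Sp(H)$ is transitive on the $(2m-1)$-dimensional projective space of the dual of $H$. So a general translate of one annihilator meets the other only in $0$ \cite{Kl}. This is a contradiction. Since \eqref{eq:trans} is an open condition, the proof is complete.
\end{proof}

\begin{definition}
A point $s\in\W^\circ$ is \emph{generic} if all $a_j(s)$ are negative, \eqref{eq:trans} holds, and no horizontal saddle connection of $Q_s$ joins two different zeros.
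\end{definition}

\begin{corollary}\label{cor:generic}
Let $s\in\W$ be a point at which $a$ is a submersion and all $a_j$ are negative. Then $s$ is a limit of generic points. The generic points project to a dense subset of $B$.
\end{corollary}

\begin{proof}
Near $s$, the set $a^{-1}(\R^n)$ is contained in no proper complex analytic subset. So we may assume that $s\in\W^\circ$.

An arc joining two different zeros lifts to an odd cycle of $\Sigma_s$. This cycle is non-zero, since it has odd intersection number with the lift of an arc from one of the two zeros to a third. Where \eqref{eq:trans} holds, the imaginary part of its period therefore has non-zero differential along the fiber of $a$. There are countably many such cycles, so Proposition \ref{prop:trans} and Baire's theorem give the first assertion.

For general $b$, the map $a:\W^\circ\cap\W_b\to\C^n$ is dominant. Its image thus contains points with negative coordinates, and the second assertion follows from the first.
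\end{proof}

\section{Solution of the period problem}\label{sec:wkb}

In this section we fix a generic point $s_0$, with datum $(X,P,G,Q)$. We denote by $\mathcal F$ the fiber of $a|_{\W^\circ}$ through $s_0$.

\begin{theorem}\label{thm:real}
For every sufficiently large $t$ there is a point $s_t\in\mathcal F$ for which \eqref{eq:ode} has a real form. Moreover, $s_t\to s_0$ as $t\to\infty$.
\end{theorem}

\subsection{A decomposition into cylinders}
Since $a_j<0$, the point $p_j$ is surrounded by closed horizontal trajectories. The maximal punctured disc that they fill is bounded by horizontal saddle connections \cite{St}. Each zero has three horizontal prongs, and no saddle connection joins different zeros. So this boundary is a single loop through one zero, with interior angle $\pi$, and the third prong at that zero points outward. Let $D_j$ be the closed disc bounded by the loop. The $D_j$ are disjoint, and
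\[
X^*=X\setminus(Z\cup D_1\cup\dots\cup D_n).
\]
Let $X'$ be the closed surface obtained from $X$ by collapsing each $D_j$ to a point. We call the $N$ points of $X'\setminus X^*$ the \emph{vertices}.

\begin{lemma}\label{lem:cyl}
There is a smooth foliation of $X^*$, transverse to the horizontal trajectories, with the following properties. Its non-closed leaves, together with the vertices, form a finite graph $\Gamma\subset X'$. The points $D_j$ have valence $1$, and the other vertices have valence $3$. The complement of $\Gamma$ is a finite union of open cylinders foliated by closed leaves.
\end{lemma}

\begin{proof}
Let $2\ell$ be the length of $\partial D_j$. In a flat coordinate $\zeta=u+iv$, an outer collar of $D_j$ is a rectangle $|u|<\ell+\varepsilon$, $0\le v<\varepsilon$. The segment $[-\ell,\ell]$ of its base is the loop. The other two segments of the base are glued by $u\mapsto-u$ to form the outward prong.

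Choose a smooth odd function $\xi_0(u)$ that vanishes on $[-\ell,\ell]$, has positive derivative elsewhere, and equals $u$ near $\pm(\ell+\varepsilon)$. Choose a smooth even function $\rho(v)\in[0,1]$ that vanishes only at $0$ and equals $1$ near $\varepsilon$. Put
\[
\xi:=\xi_0(u)+\rho(v)\bigl(u-\xi_0(u)\bigr).
\]
Let $\beta$ be $d\xi$ on these collars and $\Re d\zeta$ elsewhere. It is an odd closed form on the double cover of $X^*$, and $\beta\wedge\Im d\zeta>0$. The pair $(\beta,\Im d\zeta)$ defines a flat structure on $X'$, with cone angle $\pi$ at the $D_j$ and $3\pi$ at the other vertices.

Let $\Sigma'$ be the double cover of $X'$, branched at the vertices. Every odd cohomology class of $\Sigma'$ is represented by a form vanishing near the vertices. Adding a small form of this kind to $\beta$, we make all its periods rational and keep $\beta\wedge\Im d\zeta>0$. A primitive of $\beta$ then gives a map from $X'$ to a circle modulo a reflection. The leaves of $\beta=0$ lie in its fibers, so they are closed or join two vertices. This foliation has the required properties.
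\end{proof}

Each cylinder has two \emph{sides} $\sigma,\sigma^*$, which are closed edge paths in $\Gamma$. We orient each side so that the cylinder lies on its left. Let $d\zeta_\sigma$ be the branch of $\sqrt Q$ on the cylinder for which $\Im\zeta_\sigma$ increases along $\sigma$. The two sides of a cylinder have opposite branches, and so do two sides that meet along an edge.

A side passes through a vertex in a \emph{corner}. The number of corners at each vertex is odd. Hence there is a unique way to choose a primitive $\zeta_C$ of $d\zeta_\sigma$ on each corner $C$ such that
\[
\zeta_C=-\zeta_{C'}\quad\text{along each half-edge separating corners $C$ and $C'$.}
\]
At a vertex of valence $1$, the corners $C$ and $C'$ are consecutive lifts of the same corner to the universal cover. We use the same convention for solutions below.

Let $\mathcal A$ be the set of arcs consisting of the edges of $\Gamma$ and of one cross-cut in each cylinder, joining corners $C$ and $C^*$ of its two sides. For a cross-cut $\kappa$, set
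\[
z_\kappa:=\zeta_C+\zeta_{C^*}.
\]
For an edge $e$ that a side $\sigma$ traverses from a corner $C$ to a corner $\tilde C$, set
\[
z_e:=\zeta_C-\zeta_{\tilde C}.
\]
These quantities are constants, and $z_e$ is the same for both sides of $e$. For $\alpha\in\mathcal A$, the number $2z_\alpha$ is the period of $\sqrt Q$ over an odd cycle that runs along $\alpha$ and around its two end vertices.

Let $\Lambda\subset\R^{\mathcal A}$ be the rational subspace defined by the equations
\begin{equation}\label{eq:rel}
\sum_{e\subset\sigma}x_e=\sum_{e\subset\sigma^*}x_e,
\end{equation}
one for each cylinder, where edges are counted with multiplicity. The arcs give a cell decomposition of $X'$ whose $0$-cells are the branch points of $\Sigma'$. So the odd cochain complex of $\Sigma'$ is zero in degree $0$, and $\Lambda$ is its space of $1$-cocycles. The surface $\Sigma'$ is obtained from $\Sigma_{s_0}$ by collapsing contractible sets. Therefore $\Lambda\otimes\C=H_{s_0}$.

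We only use compact subsets of $X^*$. By a smooth trivialization of the family, we regard them as subsets of the nearby surfaces. Then $z(s)=(z_\alpha(s))\in\Lambda\otimes\C$ is defined for $s\in\mathcal F$ near $s_0$, and the image of $dz$ is $V_s$. By \eqref{eq:trans},
\begin{equation}\label{eq:sub}
\Re z:\mathcal F\to\Lambda\quad\text{is a submersion at }s_0.
\end{equation}

\subsection{Asymptotics of the solutions}
All estimates below are uniform for $s$ near $s_0$. In a coordinate $\zeta$ with $d\zeta^2=Q_s$, write $y=Y\,d\zeta^{-1/2}$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:flat}
Y''+(t^2+r)Y=0,\qquad r=\tfrac12\{G,\zeta\},
\end{equation}
and $[y_1,y_2]=Y_1Y_2'-Y_2Y_1'$.

\begin{lemma}\label{lem:wkb}
Let $c$ be a smooth closed curve in $X^*$ transverse to the horizontal trajectories, and fix a branch of $d\zeta$ along $c$. For large $t$, the monodromy of \eqref{eq:ode} along $c$ has eigenvalues of different moduli. Its two eigensolutions satisfy
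\[
Y_\pm'/Y_\pm=\pm it+O(1/t)\qquad\text{along }c.
\]
The estimate is uniform for $c$ in a $C^1$-compact family.
\end{lemma}

\begin{proof}
Put $w=(itY-Y')/(itY+Y')$. Equation \eqref{eq:flat} gives
\[
\frac{dw}{d\zeta}=-2itw-\frac{ir}{2t}(1+w)^2.
\]
Traverse $c$ in the direction in which $\Im\zeta$ decreases. Then
\[
\frac{d}{d\tau}|w|^2=4t\,\Im\!\Bigl(\frac{d\zeta}{d\tau}\Bigr)|w|^2+O(|w|/t)\qquad(|w|\le1),
\]
where $\tau$ is the parameter of $c$. This is negative on the circle $|w|=M/t^2$ if the constant $M$ is large. So the monodromy acts on $w$ by a M\"obius transformation that maps the disc $|w|\le M/t^2$ into its interior. It is therefore loxodromic, with a fixed point in this disc. The corresponding solution satisfies $|w|\le M/t^2$ all along $c$, and it is $Y_+$. Replacing $\zeta$ by $-\zeta$ gives $Y_-$.
\end{proof}

For a side $\sigma$, let $\mathcal L_\sigma$ be the eigenline of the monodromy of its cylinder for which
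\begin{equation}\label{eq:line}
Y'/Y=it+O(1/t)\quad\text{in the coordinate }\zeta_\sigma.
\end{equation}
Thus $\mathcal L_\sigma$ and $\mathcal L_{\sigma^*}$ are the two eigenlines of that cylinder. The estimate \eqref{eq:line} holds on compact subsets of the cylinder. It also holds near each interior point of an edge of $\sigma$. Indeed, a closed leaf near $\sigma$ can be pushed across the edge at that point through transverse curves.

Integrating \eqref{eq:line}, we find for each corner $C$ of $\sigma$ a solution $y_C\in\mathcal L_\sigma$ such that
\begin{equation}\label{eq:norm}
y_C^2=\bigl(1+O(1/t)\bigr)\,e^{2it\zeta_C}/d\zeta_C.
\end{equation}
This holds along any fixed compact path in the region just described. Along a half-edge separating $C$ and $C'$, in the coordinate $\zeta=\zeta_C$, we have $Y_C^2\sim e^{2it\zeta}$ and $Y_{C'}^2\sim-e^{-2it\zeta}$. Hence
\[
[y_C,y_{C'}]^2=4t^2\bigl(1+O(1/t)\bigr).
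\]
The number of corners at a vertex is odd. So there is a unique way to multiply the $y_C^2$ by factors $1+O(1/t)$ such that
\begin{equation}\label{eq:wr}
[y_C,y_{C'}]=\pm2t\quad\text{at every half-edge.}
\end{equation}
Now $y_C$ is determined up to sign, and $y_C^2$ depends continuously on $s$.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex. The real plane $R_v:=\R y_C+\R y_{C'}$ is the same for all half-edges at $v$, and it is invariant under the monodromy around $v$.
\end{lemma}

\begin{proof}
At a vertex of valence $3$, the monodromy is $\pm\mathrm{id}$. The three solutions $y_C$ have real pairwise Wronskians by \eqref{eq:wr}, so each is a real combination of the other two.

At $v=D_j$, the monodromy $A$ equals that around $p_j$ up to sign, and so has real trace. Here $R_v$ is spanned by $y_C$ and $Ay_C$. It is invariant because $A^2=(\operatorname{trace}A)A-\mathrm{id}$.
\end{proof}

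\subsection{Matching the real planes}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $\sigma$ traverse an edge $e$ from the corner $C$ to the corner $\tilde C$. Then $y_{\tilde C}=\lambda_ey_C$ for a constant $\lambda_e$. By \eqref{eq:wr}, the other side of $e$ gives the same constant up to sign. By \eqref{eq:norm},
\[
\lambda_e^2=e^{-2ix_e},\qquad x_e=tz_e(s)+O(1/t).
\]
For a cross-cut $\kappa$ joining $C$ and $C^*$, the computation preceding \eqref{eq:wr} gives
\[
[y_C,y_{C^*}]^2=4t^2e^{2ix_\kappa},\qquad x_\kappa=tz_\kappa(s)+O(1/t).
\]
These formulas define continuous functions $x_\alpha(s,t)$ of $s$.

We claim that $x=(x_\alpha)$ satisfies \eqref{eq:rel} exactly. Up to sign, the product of the $\lambda_e$ along $\sigma$ is the reciprocal of the multiplier of $\mathcal L_\sigma$ along $\sigma$. The side $\sigma^*$ uses the other eigenline and runs in the opposite direction. It has the same multiplier, because the monodromy has determinant $1$. So the two sums in \eqref{eq:rel} agree modulo $\pi$. They also differ by $O(1/t)$, since $z$ satisfies \eqref{eq:rel}. Hence they are equal, and $\Re x\in\Lambda$.

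By \eqref{eq:sub}, there is a closed ball $U$ in a real submanifold of $\mathcal F$ through $s_0$ that $\Re z$ maps diffeomorphically onto a ball in $\Lambda$ centered at $\Re z(s_0)$. On $U$ we have
\[
t^{-1}\Re x=\Re z+O(t^{-2}).
\]
By Brouwer's theorem, the image of $t^{-1}\Re x$ contains the concentric ball of half the radius when $t$ is large. Since $\Lambda$ is rational, $\Lambda\cap\Z^{\mathcal A}$ is a lattice of full rank in $\Lambda$. So there is a point $s_t\in U$, at distance $O(1/t)$ from $s_0$, with
\[
\Re x_\alpha(s_t,t)\in\pi\Z\qquad(\alpha\in\mathcal A).
\]
For $s=s_t$, all the numbers $\lambda_e$ and all the Wronskians $[y_C,y_{C^*}]$ along cross-cuts are therefore real.

Because the $\lambda_e$ are real, the planes $R_v$ at the two ends of each edge agree under continuation along it. With Lemma \ref{lem:vertex}, they define a real form $R$ on a neighborhood of $\Gamma$ in $X^*$. The Wronskian is real on $R$, by \eqref{eq:wr}.

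Consider a cylinder with cross-cut from $C$ to $C^*$. Continue $R$ into it from the side $\sigma$. This plane is invariant under the monodromy of the cylinder and contains the eigenvector $y_C$. The two eigenvalues are then real and distinct, so $R$ also contains a non-zero vector $y^*\in\mathcal L_{\sigma^*}$. Both $[y_C,y^*]$ and $[y_C,y_{C^*}]$ are real and non-zero. Hence $y_{C^*}$ is a real multiple of $y^*$, and
\[
R=\R y_C+\R y_{C^*}.
\]
By symmetry, continuation from $\sigma^*$ gives the same plane. Thus $R$ extends to a real form on $X^*$.

Each $D_j$ contains just one puncture $p_j$ and one zero, and the monodromy around the zero is $\pm\mathrm{id}$. So $R$ extends to $X\setminus(P\cup Z)$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:A} and \ref{thm:B}]
Let $s_0$ be generic. The $a_j$ are constant on $\mathcal F$, so $\theta_j\notin\Z$ for all $j$ when $t$ is outside a discrete set. For large $t$ of this kind, Theorem \ref{thm:real} and Lemma \ref{lem:complete} give a complete CMC $1$ face $f_t$ with embedded ends. Its datum is $s_t$, with the Hopf differential multiplied by $t^2$.

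Theorem \ref{thm:A} now follows from the first assertion of Corollary \ref{cor:generic} by a diagonal argument. The second assertion of that corollary gives Theorem \ref{thm:B}(1) for a family of kind (I), and Theorem \ref{thm:B}(2) for a family of kind (II).
\end{proof}

\section{Singularities of the complete faces}\label{sec:sing}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $s_0$ be generic, and let $f_t$ be the faces just constructed. Every point of $X^*$ lies in a cylinder or on an edge. In a small disc around it, $R$ therefore has a basis $y_+,y_-$ with $Y_\pm'/Y_\pm=\pm it+O(1/t)$. We take $y_C,y_{C^*}$ in the first case and $y_C,y_{C'}$ in the second. Define holomorphic functions $\mu$ and $\psi$ by
\[
\mu:=y_+/y_-=e^{2i\psi}.
\]
Then $\psi'=t+O(1/t)$, where the prime refers to the flat coordinate $\zeta$ of $Q_{s_t}$.

We may take $g=(\mu-i)/(\mu+i)$. The singular set is then
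\[
\{\mu\in\R\}=\{\Re\psi\in\tfrac\pi2\Z\}.
\]
This proves the statements on the direction and the number of the singular curves in (1).

We have $dg/g=-4\mu\,d\psi/(\mu^2+1)$. So on the singular set, the function $\varphi$ of Fact \ref{fact:sing} is a positive multiple of $(\psi')^2$. The identity $\{\mu,\zeta\}=2(t^2+r)$, with $r=r_{s_t}$, reads
\[
(\psi')^2=t^2+r-\tfrac12\{\psi,\zeta\}.
\]
By Cauchy's estimates, $\{\psi,\zeta\}=O(t^{-2})$ on smaller discs, together with its derivatives. Therefore $\Re\varphi>0$, and $f_t$ is a wave front, which completes (1). Moreover, $\Im\varphi$ is a positive multiple of
\[
h_t:=\Im\bigl((\psi')^2\bigr),
\]
and $h_t$ converges in $C^1$ to $\Im r$, where now $r=r_{s_0}$. With Fact \ref{fact:sing}, this proves (2).

For (3), take a zero of $Q$ and a horizontal prong at it that starts in $X^*$. Every zero has such a prong. Let $\zeta=u+iv$ vanish at the zero and be positive on the prong. The map $G$ has a simple branch point there, so after a M\"obius transformation $G\sim\zeta^{4/3}$. Hence
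\[
r=-\frac{7}{36\,\zeta^2}\bigl(1+O(|\zeta|^{2/3})\bigr),
\]
where the error term is holomorphic in $\zeta^{2/3}$. It follows that, close to the zero, the set $\{\Im r=0\}$ contains an arc $v=v(u)$ in $X^*$ on which $\partial_v\Im r\ne0$.

Take a small closed rectangle around a subarc, such that $\partial_v\Im r\ne0$ on the rectangle and $\Im r$ has opposite signs on its top and bottom. For large $t$, at least $c\,t$ singular curves cross it from bottom to top, with $c>0$ fixed. On each of them $h_t$ has a simple zero. By Fact \ref{fact:sing}, this point is a swallowtail of $f_t$ and a cuspidal cross cap of the conjugate.
\end{proof}

\appendix
\section{Monodromy of the double covers (Proof of Lemma \ref{lem:mono})}

We show that the monodromy is already Zariski dense for one general $b\in B$, as $s$ varies in $\bigwedge^2E'$ for a general three-dimensional subspace $E'\subset E_b$. Every element of $\bigwedge^2E'$ is decomposable.

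\subsection*{Step 1: a plane curve}
Since $H^0(L)=0$, we have $h^0(L(D))=\deg D$ for every effective divisor $D$. By Riemann--Roch and Serre duality,
\[
h^0(L(P-D))=n-\deg D+h^0(L(D-P)).
\]
So $D$ fails to impose independent conditions on $E_b$ exactly when $P$ is contained in a member of $|L(D)|$.

For $D=p$, $2p$ and $p+q$, the pairs consisting of $D$ and a member of $|L(D)|$ form families of dimension $1$, $2$ and $3$, respectively. Each member contains only finitely many $n$-tuples, and $n\ge3$. Hence, for general $P$, the system $E_b$ has no base point and defines an immersion that identifies only finitely many pairs of points. A general $E'$ thus defines an immersion $X\to\boldsymbol P^2$ that is birational onto its image.

The differentials $Q_s$, $s\in\bigwedge^2E'$, form a linear system without base points. It defines the dual curve $\chi:X\to\boldsymbol P^2$, which has degree $N\ge4$. By biduality, $\chi$ is birational onto its image. The zero divisors $Z$ are the sections of $\chi$ by lines. A general one is reduced and disjoint from $P$, which proves the first assertion of the lemma.

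Let $\mathcal G$ be the monodromy group of this family. We let it act on the odd rational homology $H_{\Q}$ of $\Sigma$. By the uniform position lemma \cite[Chapter III, \S1]{ACGH}, the family realizes all permutations of $Z$.

An embedded arc $\alpha$ joining two points of $Z$, and otherwise avoiding $Z$, lifts to a circle $\hat\alpha$ in $\Sigma$. Its class is odd. Interior crossings contribute even numbers to intersection numbers, so
\begin{equation}\label{eq:par}
\inner{\hat\alpha}{\hat\beta}\equiv\#(\partial\alpha\cap\partial\beta)\pmod 2.
\end{equation}
At a general tangent line of $\chi$, exactly two points of $Z$ collide. By the Picard--Lefschetz formula, $\mathcal G$ contains a transvection $x\mapsto x\pm\inner x\delta\delta$, where $\delta=\hat\alpha$ for some arc $\alpha$. Let $\Delta$ be the $\mathcal G$-orbit of $\delta$. Its elements are lifts of arcs, and every pair of points of $Z$ occurs as a pair of endpoints. By \eqref{eq:par}, any two elements of $\Delta$ are joined by a chain in $\Delta$ in which consecutive elements are not orthogonal.

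\subsection*{Step 2: $\Delta$ spans $H_{\Q}$}
A line with a non-reduced section is tangent to $\chi$ or passes through one of finitely many singular points. In each of these one-parameter families, the general section still has a simple point, by Bertini's theorem and $N\ge4$. So only finitely many lines have a section without simple points. A general pencil of lines therefore gives a map $h:X\to\boldsymbol P^1$ of degree $N$ with a simple point in every fiber. We arrange that $0$ and $\infty$ are regular values and that $Z=h^{-1}(0)$.

Join $0$ to the critical values by paths that meet only at $0$. Over the path to a critical value $\tau$, a critical point of multiplicity $k$ gives a star with $k$ legs ending in $Z$. Consecutive legs form a chain of $k-1$ arcs. Let $\alpha_1,\dots,\alpha_l$ be all arcs obtained for $\tau$, and let $M_\tau\subset H_{\Q}$ be the span of their lifts. The local monodromy $T_\tau\in\mathcal G$ is a product of the transvections along $\hat\alpha_1,\dots,\hat\alpha_l$, each taken once. This is the usual formula for the singularities $y^2=z^k$.

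The preimage of the union of the paths is a graph containing $Z$. Its complement in $X$ is a union of discs, so its lift carries $H_1(\Sigma)$. An odd cycle in the lifted graph is a combination of differences of lifted legs of the same star. Hence
\begin{equation}\label{eq:span}
\sum_\tau M_\tau=H_{\Q}.
\end{equation}

Let $x=\sum c_\nu\hat\alpha_\nu$, with integers $c_\nu$ that are not all even. The arcs $\alpha_\nu$ form a forest, so $\sum c_\nu\partial\alpha_\nu$ is non-zero modulo $2$. Its support is not all of $Z$, because the fiber over $\tau$ has a simple point. Choose an element of $\Delta$ with exactly one endpoint in this support. By \eqref{eq:par}, it has odd intersection number with $x$. It follows that the $\hat\alpha_\nu$ are linearly independent and that $M_\tau\cap\Delta^\perp=0$.

Now let $x\in\Delta^\perp$. This subspace is $\mathcal G$-invariant, so
\[
T_\tau x-x\in M_\tau\cap\Delta^\perp=0.
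\]
A product of transvections along linearly independent vectors fixes $x$ only if $x$ is orthogonal to all of them. So $x\perp M_\tau$ for every $\tau$, and $x=0$ by \eqref{eq:span}. Thus $\Delta$ spans $H_{\Q}$.

\subsection*{Step 3: conclusion}
The Lie algebra of the Zariski closure of $\mathcal G$ contains the maps $x\mapsto\inner x\delta\delta$ for all $\delta\in\Delta$. Let $H'\ne0$ be a complex subspace invariant under these maps. By Step 2, some $\delta\in\Delta$ is not orthogonal to $H'$, and then $\delta\in H'$. By the last statement of Step 1, $H'$ contains all of $\Delta$, so it is the whole space.

A Lie subalgebra of the symplectic Lie algebra that acts irreducibly and is generated by maps of this form is the full symplectic Lie algebra \cite[\S4.4]{De}. Hence $\mathcal G$ is Zariski dense in the symplectic group. \qed

\end{document}
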